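\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\I}{\operatorname{I}}
\newcommand{\J}{\operatorname{J}}
\newcommand{\Ent}{\mathbf H}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cy}{\mathsf c}
\newcommand{\un}[1]{\mathbf 1_{#1}}

\begin{document}

\title[Large deviations without confinement]{Large deviations for Markov renewal processes and diffusions without confinement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a full large deviations principle for the empirical measure and flow of an irreducible Markov renewal process on a general state space. There is no moment, recurrence, Lyapunov or Feller hypothesis. We only ask that time averages stabilise along the excursions from a large petite set. The rate functional is a relaxed entropy in which one escape to infinity is free, and it need not be convex. As a consequence, every conservative elliptic diffusion on a noncompact manifold satisfies a large deviations principle on the compactification by ends, with an explicit rate. This compactification cannot be improved: the time averages of a bounded continuous function satisfy a large deviations principle for all such diffusions if and only if the function has a limit at every end.
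\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{A motivating example}
Think of a particle diffusing in an unbounded medium, for instance a reservoir from which several infinite channels depart. Let $Z_s$ be its position at time $s$, and suppose that staying at $x$ costs $f(x)$ per unit of time. We would like to know how unlikely the atypical values of the mean cost
\begin{equation}\label{e:cost}
\frac1t\int_0^t f(Z_s)\,ds
\end{equation}
are when $t$ is large. If the particle is recorded only in the reservoir, one sees a Markov renewal process whose waiting times are the durations of the trips along the channels. Unless the drift is strongly confining, some or all of the exponential moments of these times are infinite. Mariani and Zambotti \cite{MZ} studied this regime on a finite graph. They found that very long waits can absorb a positive fraction of the time, at a price which the Donsker--Varadhan heuristics does not predict. Our example has three further features: the state space is continuous, the particle moves during a long wait, and a trip may never end.

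The theorem of Donsker and Varadhan \cite{DV} on a noncompact space requires a Lyapunov condition, and a very strong form of recurrence is necessary for its conclusion \cite{Wu}. The principle fails already for Brownian motion \cite{BJV}. Conditions of this type are also assumed in the results on flows of \cite{BFG,JJW}. Without them one has lower bounds for irreducible chains \cite{NN,LW,dA}, weak principles \cite{Da}, and estimates for trajectories which end in a fixed part of the space \cite{NN,IJV}. These do not determine the deviations of \eqref{e:cost}, which may satisfy no principle at all \cite{BrD,Fa}; see also \cite{LMZ,Za} for renewal models.

Full principles without confinement have been obtained model by model, often after enlarging the space as suggested in \cite{Va}. Besides \cite{MZ}, they cover independent sites with heavy tailed waits \cite{MZ2}, degenerate jump processes on a compact space \cite{BB}, one-dimensional reflected processes \cite{BuD}, and Brownian motion modulo translations \cite{MV}. Closest to us is the recent paper of Fatras \cite{Fa} on nearest neighbour walks on $\mathbb Z\cup\{\pm\infty\}$ whose transition probabilities converge at $\pm\infty$. He distinguishes completed excursions from a final meander, and finds a nonconvex rate. We prove here a general theorem behind \cite{MZ,BB,BuD,Fa}, which needs no information on the law of the process near infinity.

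\subsection{Main results}
For a compact metric space $X$, let $\mc P(X)\subset\mc M_+(X)\subset\mc M(X)$ be the probability, finite positive and finite signed measures, with the weak topology induced by $C(X)$. We write $\mu(f)$ for an integral and $\|\cdot\|$ for the supremum norm, and we set $0\cdot\infty=0$. The process is built from the following data.
\begin{enumerate}[\upshape(a)]
\item Standard Borel spaces $E$ of \emph{states} and $W$ of \emph{steps}. A step $w$ has a starting point $w^-\in E$, an end point $w^+\in E$ and a duration $\tau(w)\in[0,+\infty[$, all measurable in $w$.
\item A probability kernel $\Pi(x,dw)$ from $E$ to $W$, carried by $\{w^-=x\}$.
\item A compact metric space $\mc Z$ and a jointly measurable map $z(w,s)\in\mc Z$, $0\le s<\tau(w)$, which describes what is observed during a step.
\end{enumerate}
Under $\bbP_\gamma$ the state $X_0$ has law $\gamma$, the step $w_{k+1}$ has law $\Pi(X_k,\cdot)$ given the past, and $X_{k+1}:=w_{k+1}^+$. Put
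\begin{gather*}
S_n:=\sum_{k=1}^n\tau(w_k),\qquad N_t:=\sup\{n:S_n\le t\},\qquad Z_t:=z(w_{N_t+1},t-S_{N_t}),\\
\mu_t:=\frac1t\int_0^t\delta_{Z_s}\,ds,\qquad Q_t:=\frac1t\sum_{k=1}^{N_t}\delta_{w_k}.
\end{gather*}
A measurable set $K\subset E$ is \emph{petite} if, for some $m\in\N$ and some nonzero measure $\rho$,
\begin{equation}\label{e:petite}
\sum_{k=1}^m\bbP_x(X_k\in\cdot\,,\,S_k\le m)\ge\rho\qquad\text{for all }x\in K.
\end{equation}
This is the notion of \cite{MT}, with a bound on the elapsed time. Let $T_K:=\inf\{S_k:k\ge1,\ X_k\in K\}$, and let $d$ be a metric for $\mc P(\mc Z)$. We assume the following.
\begin{enumerate}
\item[(A1)] For every $x$, $S_n\to+\infty$ $\bbP_x$-a.s.
\item[(A2)] There is a probability $\varphi$ on $E$ such that $(X_k)$ reaches every set of positive $\varphi$-measure with positive probability, from every point.
\item[(A3)] For every $\eps>0$ there are a petite set $K$ and $R>0$ such that, for every $x$, $\bbP_x$-a.s.
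\[
d(\mu_s,\mu_{s'})\le\eps\qquad\text{for all real } s,s'\in[R,T_K].
\]
\end{enumerate}
We take $\varphi$ maximal \cite[Proposition 4.2.2]{MT}: every measure with the property in (A2) is absolutely continuous with respect to $\varphi$, and so is $\bbP_\varphi(X_1\in\cdot)$.

Assumption (A3) does not restrict the length of an excursion from $K$, nor does it ask that the excursion ends. It holds, for instance, for every irreducible discrete time chain on a locally compact space whose compact sets are petite, with $\tau\equiv1$, $z(w,s)=w^-$, and $\mc Z$ the one-point compactification. Two other examples are given below.

We say that the process \emph{escapes} if $(X_k)$ visits a petite set of positive $\varphi$-measure only finitely many times. Up to null sets this does not depend on the petite set (Lemma~\ref{l:reg}). By (A3), $\mu_t$ then converges to a limit $\mu_\infty$. Let $\Theta\subset\mc P(\mc Z)$ be the support of $\bbP_\varphi(\text{escape},\,\mu_\infty\in\cdot)$, which is empty for a recurrent chain.

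To observe the flow, fix a sequence $(g_j)_{j\in\N}$ of bounded measurable functions on $W$, each of which vanishes on the steps starting outside some petite set. Define
\[
\zeta_t:=\big(\mu_t,(Q_t(g_j))_j\big)\ \in\ \Lambda:=\mc P(\mc Z)\times\R^\N\ \subset\ \mc Y:=\mc M(\mc Z)\times\R^\N .
\]
For a finite measure $Q$ on $W$, let $Q^\pm$ be its images under $w\mapsto w^\pm$, and let $Q^-\Pi:=\int Q^-(dx)\,\Pi(x,\cdot)$. The relative entropy of $Q$ with respect to $Q^-\Pi$ is
\begin{equation}\label{e:ent}
\Ent(Q):=\sup_f\big\{Q(f)-Q^-\Pi(e^f-1)\big\},
\end{equation}
where $f$ is bounded and measurable. Let $\mc Q$ be the set of such $Q$ with $Q^-=Q^+\ll\varphi$ and $Q(\tau)<+\infty$. For $w\in W$ and $Q\in\mc Q$ put
\[
\zeta(w):=\Big(\int_0^{\tau(w)}\delta_{z(w,s)}\,ds,\ (g_j(w))_j\Big),\qquad \zeta(Q):=\int\zeta(w)\,Q(dw).
\]
The \emph{relaxed entropy} $\J:\mc Y\to[0,+\infty]$ is
\[
\J(\zeta):=\inf\Big\{\liminf_n\Ent(Q_n)\,:\ Q_n\in\mc Q,\ \zeta(Q_n)\to\zeta\Big\},
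\]
with $\inf\emptyset=+\infty$. The rate functional $\I:\Lambda\to[0,+\infty]$ is
\begin{equation}\label{e:I}
\I(\zeta):=\inf_{\eta\in\Theta_*}\J(\zeta-\eta),\qquad
\Theta_*:=\{0\}\cup\big\{(a\vartheta,0):a\in[0,1],\ \vartheta\in\Theta\big\}.
\end{equation}
In words, the process pays an entropy for the time it spends in completed excursions, and it may escape once at no cost.

\begin{theorem}\label{t:main}
Assume {\upshape(A1)--(A3)}. Then $\I$ has compact sublevel sets. For $\varphi$-a.e.\ $x$, all closed $\mc C\subset\Lambda$ and all open $\mc O\subset\Lambda$,
\begin{align}
\limsup_{t\to+\infty}\frac1t\log\bbP_x(\zeta_t\in\mc C)&\le-\inf_{\mc C}\I,\label{e:up}\\
\liminf_{t\to+\infty}\frac1t\log\bbP_x(\zeta_t\in\mc O)&\ge-\inf_{\mc O}\I.\label{e:low}
\end{align}
The bound \eqref{e:low} holds for every initial law.
\end{theorem}

In this generality the exceptional set cannot be removed: one can adjoin a state which is never entered and whose waiting time has a lacunary law. In the next two results there is no exceptional set.

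\subsection{Heavy tailed waiting times on a compact space}
Let $E$ be a compact metric space and $\lambda\in\mc P(E)$. Let $p$ be a Markov kernel such that, for some $A$ and $n$,
\begin{equation}\label{e:doeb}
p(x,\cdot)\le A\lambda,\qquad\sum_{k=1}^np^k(x,\cdot)\ge A^{-1}\lambda\qquad\text{for all }x\in E.
\end{equation}
Let $(\psi_y)_{y\in E}$ be any measurable family of laws on $]0,+\infty[$. A step $w=(x,y,\tau)$ is a jump from $x$ to $y\sim p(x,\cdot)$, followed by a wait $\tau\sim\psi_y$. During the wait we observe $z(w,s)=(y,\tau)\in\mc Z:=E\times[0,+\infty]$. Define
\[
\xi(y):=\sup\Big\{c\ge0:\ \int_U\lambda(dy')\,\psi_{y'}(e^{c\tau})<+\infty\text{ for some neighbourhood $U$ of $y$}\Big\}.
\]

\begin{theorem}\label{t:compact}
For every initial law, $(\mu_t,Q_t)$ satisfies a large deviations principle in $\mc P(\mc Z)\times\mc M_+(E\times E\times[0,+\infty])$, with speed $t$ and a good rate. The rate equals
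\begin{equation}\label{e:Icomp}
\Ent(Q)+\int_E\xi(y)\,\mu(dy,\{+\infty\})
\end{equation}
if $Q^-=Q^+$ and $\mu(dy,d\tau)=\tau\,Q(E,dy,d\tau)$ on $\{\tau<+\infty\}$, and $+\infty$ otherwise.
\end{theorem}

For finite $E$, a contraction gives the functional of \cite{MZ}. If $\psi_y$ is exponential with a continuous parameter $r(y)$, then $\xi=r$ on the support of $\lambda$. This is the cost found in \cite{BB} under continuity, finite mean and doubling conditions. In general $\xi(y)$ is not determined by $\psi_y$.

\subsection{Large deviations for the empirical measure of a diffusion}
Let $M$ be a connected noncompact smooth manifold without boundary. By a \emph{diffusion} $(Z_t)$ on $M$ we mean a nonexploding process generated by a second order elliptic operator $L$ with smooth coefficients and $L1=0$. No bound on the coefficients is assumed.

An \emph{end} $e$ of $M$ assigns to every compact $K\subset M$ a connected component $U_e(K)$ of $M\setminus K$, in a decreasing way. Adding the set $\partial M$ of ends gives the Freudenthal compactification $\overline M$. The sets $U_e(K)$, together with the ends they contain, form a base of neighbourhoods of $e$. The space $\overline M$ is compact and metrizable, and $\partial M$ is totally disconnected. For $\mu\in\mc M_+(\overline M)$ and $e\in\partial M$ define
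\begin{align*}
\I_{DV}(\mu)&:=\sup\Big\{-\int_M\frac{Lu}u\,d\mu\,:\ u\in C^\infty(M),\ u>0,\ \sup_M\frac{Lu}u<+\infty\Big\},\\
\xi(e)&:=\sup\big\{c:\ Lu+cu\le0\text{ for some smooth $u>0$ on some $U_e(K)$}\big\}.
\end{align*}
Thus $\xi(e)\in[0,+\infty]$ is the principal eigenvalue of $-L$ at the end $e$. A path which leaves every compact set for good converges to an end. Let $\partial_{\rm tr}M$ be the support of the law of this end. It does not depend on the starting point, and it is empty if the diffusion is recurrent.

\begin{theorem}\label{t:diff}
For every diffusion on $M$ and every starting point, the empirical measure $\frac1t\int_0^t\delta_{Z_s}ds$ satisfies a large deviations principle in $\mc P(\overline M)$, with speed $t$ and good rate
\begin{equation}\label{e:Idiff}
\I(\mu)=\I_{DV}(\mu)+
\begin{cases}
\displaystyle\int_{\partial M}\xi\,d\mu&\text{if }\partial_{\rm tr}M=\emptyset,\\[3mm]
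\displaystyle\inf_{e\in\partial_{\rm tr}M}\int_{\partial M\setminus\{e\}}\xi\,d\mu&\text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

For example, take $L=\frac12\partial^2+b\,\partial$ on $\R$, with $b=\pm b_\pm$ near $\pm\infty$ and $b_\pm>0$. The last term of \eqref{e:Idiff} is then $\min_\pm\frac12b_\pm^2\,\mu(\{\pm\infty\})$, and $\I$ is not convex, as in \cite{Fa}.

Our last theorem shows that the compactification by ends is the largest one for which such a statement is true.

\begin{theorem}\label{t:sharp}
For a bounded continuous $f:M\to\R$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $f$ has a limit at every end of $M$.
\item For every diffusion on $M$ and every starting point, \eqref{e:cost} satisfies a large deviations principle with speed $t$.
\end{enumerate}
If {\upshape(i)} fails, then {\upshape(ii)} fails for a reversible diffusion.
\end{theorem}

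Section~\ref{s:I} gives a dual description of $\J$. It adapts to continuous time the regeneration method of \cite{NN} and the identification of the convergence parameter with an entropy in \cite{LW,dA}. The upper bound is proved in section~\ref{s:up}. Its main point is Lemma~\ref{l:last}, where the excursion in progress at time $t$ is compared with its own completion instead of being estimated. Sections~\ref{s:lln} and~\ref{s:low} prove the lower bound by tilting, as in \cite{MZ}. Theorems~\ref{t:compact} and~\ref{t:diff} are proved in section~\ref{s:comp}, and Theorem~\ref{t:sharp} in section~\ref{s:contr}.

\section{The functional $\I$}\label{s:I}

Let $\mc F_k:=\sigma(X_0,w_1,\dots,w_k)$, and let $\theta_k$ be the shift by $k$ steps. We use the small set theorem \cite[Theorem 5.2.2]{MT}: under (A2) there are a set $C_0$ with $\varphi(C_0)>0$, a probability $\rho$ carried by $C_0$, $m\ge1$ and $c>0$ such that $\bbP_x(X_m\in\cdot)\ge c\rho$ for all $x\in C_0$.

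\begin{lemma}\label{l:reg}
There are a petite set $C$ with $\varphi(C)>0$, a probability $\nu\ll\varphi$, constants $n_0,R_0$, and a bounded $\mc F_{n_0}$-measurable $B\ge0$ which vanishes when $S_{n_0}>R_0$, such that
\begin{equation}\label{e:B}
\E_x[B\,;\,X_{n_0}\in\cdot\,]=\nu\qquad\text{for all }x\in C.
\end{equation}
Points and finite unions of petite sets are petite. If $K$ is petite and $\varphi(A)>0$, then infinitely many visits to $K$ imply a.s.\ infinitely many visits to $A$.
\end{lemma}

\begin{proof}
The measure $\rho$ above has the property in (A2), so $\rho\ll\varphi$. Let $f_R(x,y)$ be a jointly measurable $\rho$-density of the absolutely continuous part of $\bbP_x(X_m\in dy,\,S_m\le R)$. For $R$ large, $\rho\otimes\rho(f_R<c/2)<1/3$. Hence the sets
\[
C:=\{x:\rho(f_R(x,\cdot)<c/2)\le\tfrac13\},\qquad C':=\{y:\rho(f_R(\cdot,y)<c/2)\le\tfrac13\}
\]
have positive $\rho$-measure. For $x\in C$, the Markov property gives
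\[
\bbP_x(X_{2m}\in dy,\,S_{2m}\le2R)\ge\frac{c^2}{12}\,\un{C'}(y)\,\rho(dy).
\]
Take $n_0=2m$, $R_0=2R$ and $\nu=\rho(\cdot\,|\,C')$. Let $r(x,y)$ be a bounded jointly measurable density of $\nu$ with respect to the left hand side. Then $B:=r(X_0,X_{n_0})\un{\{S_{n_0}\le R_0\}}$ satisfies \eqref{e:B}.

If $K$ is petite and $\varphi(A)>0$, then \eqref{e:petite} and (A2) give, for some $m'$,
\begin{equation}\label{e:reach}
\inf_{x\in K}\bbP_x\big(X_k\in A\text{ and }S_k\le m'\text{ for some }1\le k\le m'\big)>0 .
\end{equation}
The last assertion follows from L\'evy's zero-one law. Conversely, \eqref{e:reach} with $A=C$ implies that $K$ is petite, by \eqref{e:B}. This criterion holds for points and is stable under finite unions.
\end{proof}

A shift invariant event is $\bbP_\nu$-null if and only if it is $\bbP_\varphi$-null, by (A2) and $\nu\ll\varphi$. Hence $\Theta$ is also the support of $\bbP_\nu(\text{escape},\,\mu_\infty\in\cdot)$.

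A continuous linear form on $\mc Y$ is called a \emph{potential}. It has the form $\langle F,(\mu,q)\rangle=\mu(V)+\sum_j\beta_jq_j$, with $V\in C(\mc Z)$ and finitely many $\beta_j\ne0$. We write $F=(V,g)$ with $g=\sum\beta_jg_j$, and
\[
F(w):=\langle F,\zeta(w)\rangle,\quad F_k:=\sum_{i=1}^kF(w_i),\quad \Pi_Fu(x):=\int\Pi(x,dw)\,e^{F(w)}u(w^+).
\]
Note that $|F_k|\le S_k\|V\|+k\|g\|$. A \emph{supersolution} for $F$ is a measurable $u:E\to\,]0,+\infty]$, not identically infinite, with $\Pi_Fu\le u$. We call $F$ \emph{subcritical} if it has a supersolution. Then $u(x)\ge\E_x[e^{F_k}u(X_k)]$ for all $k$. By \eqref{e:petite} and (A2) it follows that
\begin{equation}\label{e:u}
\inf_Ku>0\ \text{ for every petite }K,\qquad u<+\infty\quad\varphi\text{-a.e.}
\end{equation}

A \emph{cycle} $\cy=(\kappa,D)$ consists of a bounded stopping time $\kappa\ge1$ and a bounded $\mc F_\kappa$-measurable $D\ge0$, with two properties. First, $S_\kappa$ is bounded on $\{D>0\}$. Second, there is a probability $\pi\ll\varphi$, carried by $C$, such that
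\begin{equation}\label{e:cycle}
\E_x[D\,;\,X_\kappa\in\cdot\,]=\pi\qquad\text{for all }x\in C.
\end{equation}
Its flow and its cost are
\[
Q_\cy:=\E_\pi\Big[D\sum_{k=1}^\kappa\delta_{w_k}\Big],\qquad h_\cy:=\E_\pi[D\log D].
\]

\begin{lemma}\label{l:cycle}
For every cycle, $Q_\cy\in\mc Q$ and $\Ent(Q_\cy)\le h_\cy$.
\end{lemma}

\begin{proof}
Under $D\cdot\bbP_\pi$, both $X_0$ and $X_\kappa$ have law $\pi$, so $Q_\cy^-=Q_\cy^+$. This measure is absolutely continuous with respect to $\varphi$ because $\pi$ is, and clearly $Q_\cy(\tau)<+\infty$. For bounded $f$,
\[
Y_n:=\exp\sum_{k=1}^n\big(f(w_k)-\log\Pi(X_{k-1},e^f)\big)
\]
is a martingale of mean one. The entropy inequality gives $\E_\pi[D\log Y_\kappa]\le h_\cy$. Since $\log a\le a-1$, the left hand side is at least $Q_\cy(f)-Q_\cy^-\Pi(e^f-1)$.
\end{proof}

\begin{prop}\label{p:equiv}
For a potential $F$ the following are equivalent.
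\begin{enumerate}[\upshape(a)]
\item $F$ is subcritical.
\item $\langle F,\zeta(Q)\rangle\le\Ent(Q)$ for all $Q\in\mc Q$.
\item $\langle F,\zeta(Q_\cy)\rangle\le h_\cy$ for all cycles $\cy$.
\end{enumerate}
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). Let $u$ be a supersolution and $\Ent(Q)<+\infty$. By \eqref{e:u}, the function $\ell(w):=\log u(w^+)-\log u(w^-)$ is finite $Q^-\Pi$-a.e., and $Q^-\Pi(e^{F+\ell}-1)\le0$. By Young's inequality, the positive part of $F+\ell$ is $Q$-integrable and $Q(F+\ell)\le\Ent(Q)$. Since $F\in L^1(Q)$, the positive part of $\ell$ is $Q$-integrable too.

Define $\ell_n$ like $\ell$, with $\log u$ truncated at $\pm n$. Then $\ell_n$ lies between $0$ and $\ell$, and $Q(\ell_n)=0$ because $Q^-=Q^+$. Fatou's lemma gives $\ell\in L^1(Q)$, and dominated convergence gives $Q(\ell)=0$. Hence $Q(F)\le\Ent(Q)$.

(b)$\Rightarrow$(c) follows from Lemma~\ref{l:cycle}.

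(c)$\Rightarrow$(a). Let $u_0:=\un C$ and $u_{n+1}:=\max(\un C,\Pi_Fu_n)$. The sequence increases to a function $u$ with $\Pi_Fu\le u$, and $u>0$ by (A2). It suffices to show that $\nu(u)<+\infty$. By induction on $n$,
\[
u_n(x)=\E_x[e^{F_{\kappa_n}};X_{\kappa_n}\in C],\qquad\kappa_n:=\min\{k\le n:u_{n-k}(X_k)=\un C(X_k)\}.
\]
Suppose that $\nu(u)=+\infty$. By choosing $n$ and $R$ we can make the finite number
\[
\Sigma:=\E_\nu[e^{F_{\kappa_n}};G],\qquad G:=\{X_{\kappa_n}\in C,\ S_{\kappa_n}\le R\},
\]
as large as we like. Put
\[
\kappa:=n_0+\kappa_n\circ\theta_{n_0},\qquad D:=\Sigma^{-1}B\cdot(e^{F_{\kappa_n}}\un G)\circ\theta_{n_0}.
\]
By \eqref{e:B}, this is a cycle. On $\{D>0\}$,
\[
F_\kappa-\log D=F_{n_0}-\log B+\log\Sigma\ge\log\Sigma-R_0\|V\|-n_0\|g\|-\log\|B\|,
\]
which is positive for $\Sigma$ large. Integrating against $D\cdot\bbP_\pi$ contradicts (c).
\end{proof}

\begin{prop}\label{p:dual}
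For all $\zeta\in\mc Y$,
\begin{equation}\label{e:dual}
\J(\zeta)=\sup\{\langle F,\zeta\rangle:F\text{ subcritical}\}.
\end{equation}
The epigraph of $\J$ is the closed convex cone $\mc K\subset\mc Y\times\R$ generated by $(0,1)$ and the points $(\zeta(Q_\cy),h_\cy)$. The functional $\I$ is lower semicontinuous.
\end{prop}

\begin{proof}
The functional $\Ent$ is convex and positively homogeneous, and $\mc M_+(\mc Z)\times\R^\N$ is closed and metrizable. So the epigraph of $\J$ is a closed convex cone. It contains $\mc K$ by Lemma~\ref{l:cycle}. By Proposition~\ref{p:equiv}(b), it is contained in the epigraph $\mc K'$ of the right hand side of \eqref{e:dual}.

Let $(\zeta,h)\notin\mc K$. By the Hahn--Banach theorem there are $F$ and $s\ge0$ such that $\langle F,\zeta\rangle>sh$, while $\langle F,\zeta'\rangle\le sh'$ on $\mc K$. Since $h'\ge0$ on $\mc K$, we may increase $s$ slightly and assume $s>0$. Then $F/s$ is subcritical by Proposition~\ref{p:equiv}, so $(\zeta,h)\notin\mc K'$. The three cones therefore coincide. Finally $\I$ is lower semicontinuous because $\J$ is and $\Theta_*$ is compact.
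\end{proof}

\section{Upper bound}\label{s:up}

Call an initial law $\gamma$ \emph{regular} if the following two conditions hold.
\begin{enumerate}
\item[(R1)] The supremum in \eqref{e:dual} is unchanged when it is restricted to the potentials which have a supersolution $u$ with $\gamma(u)<+\infty$.
\item[(R2)] $\bbP_\gamma(\text{escape},\,\mu_\infty\notin\Theta)=0$.
\end{enumerate}
Since $C(\mc Z)$ is separable, a countable family of potentials suffices in \eqref{e:dual}. By \eqref{e:u} and the definition of $\Theta$, the law $\delta_x$ is regular for $\varphi$-a.e.\ $x$. We prove \eqref{e:up} for every regular $\gamma$.

\subsection{Exponential tightness}

\begin{lemma}\label{l:tight}
For every initial law, $(\zeta_t)$ is exponentially tight in $\Lambda$.
\end{lemma}

\begin{proof}
Let $K$ be petite. By \eqref{e:petite} and (A1), $\inf_{x\in K}\bbP_x(S_n\ge1)>0$ for some $n$. Hence $\sup_{x\in K}\E_x[e^{-S_n}]\le e^{-\delta}$ for some $\delta>0$. Let $\sigma_i$ be the index of the $(in+1)$-th visit to $K$. As $\sigma_{i+1}\ge\sigma_i+n$, the strong Markov property gives $\E_\gamma[e^{-S_{\sigma_i}};\sigma_i<+\infty]\le e^{-\delta i}$. So the probability that more than $in$ of the first $N_t$ steps start in $K$ is at most $e^{t-\delta i}$.

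Given $b>0$, we can thus find constants $L_j$ with $\bbP_\gamma(|Q_t(g_j)|>L_j)\le e^{-(b+j)t}$ for all $t\ge1$. The set $\mc P(\mc Z)\times\prod_j[-L_j,L_j]$ is compact, and a union bound concludes.
\end{proof}

\subsection{The last excursion}
For a potential $F$ and a petite set $K$ let
\[
F^*_K:=\sup\{F_k:\ k=0\text{ or }X_k\in K\}.
\]
If $u$ is a supersolution with $\gamma(u)<+\infty$, then $e^{F_k}u(X_k)$ is a nonnegative supermartingale. The maximal inequality gives
\begin{equation}\label{e:max}
\bbP_\gamma(F^*_K>s)\le\frac{\gamma(u)}{\inf_Ku}\,e^{-s},\qquad s>0.
\end{equation}

\begin{lemma}\label{l:last}
Let $\gamma$ satisfy {\upshape(R2)}, let $F^1,\dots,F^r$ be potentials, and let $\eps>0$. There are a petite set $K$ and a constant $A$ with the following property. For every $t>0$, $\bbP_\gamma$-a.s.\ there is $\eta\in\Theta_*$ such that
\[
t\,\langle F^i,\zeta_t-\eta\rangle\le(F^i)^*_K+\eps t+A,\qquad i=1,\dots,r.
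\]
\end{lemma}

\begin{proof}
Write $F^i=(V^i,g^i)$. By (A3) and the compactness of $\mc P(\mc Z)$, choose $K$ and $R$ so that each $\mu_s(V^i)$ oscillates by at most $\eps$ on $[R,T_K]$. This persists if $K$ is enlarged. So we may assume that $K\supset C$, and that all $g^i$ vanish on the steps starting outside $K$.

Let $k$ be the largest index not exceeding $N_t$ with $X_k\in K$, or $k=0$ if there is none. Let $k'\le+\infty$ be the index of the next visit to $K$. Put $s:=t-S_k$ and $T:=S_{k'}-S_k$, so that $0\le s<T\le+\infty$. Let $\bar\mu$ be the empirical measure of $Z$ over $[S_k,S_{k'}[$ if $T<+\infty$, and $\bar\mu:=\mu_\infty$ otherwise.

We drop the index $i$. By the Markov property, the oscillation bound holds a.s.\ after every renewal time. Among the steps $k+1,\dots,k'$, only the first can contribute to $g$. Therefore
\begin{equation}\label{e:path}
t\,\langle F,\zeta_t\rangle\le F_k+s\,\bar\mu(V)+\eps t+2R\|V\|+\|g\|.
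\end{equation}
If $T<+\infty$, take $\eta=0$. Since $s$ lies between $0$ and $T$,
\[
F_k+s\,\bar\mu(V)\le\max\{F_k,\ F_k+T\bar\mu(V)\}\le\max\{F_k,\ F_{k'}+\|g\|\}\le F^*_K+\|g\|.
\]
If $T=+\infty$, the process escapes, and $\eta:=(\frac st\mu_\infty,0)$ belongs to $\Theta_*$ by (R2). Subtracting $t\langle F,\eta\rangle=s\,\bar\mu(V)$ from \eqref{e:path} gives the claim. In both cases $\eta$ does not depend on $i$.
\end{proof}

\begin{proof}[Proof of \eqref{e:up} for regular $\gamma$]
Let $\zeta\in\Lambda$ and $0<\eps<b<\I(\zeta)$. For each $\eta\in\Theta_*$, (R1) provides a potential $F$ with $\langle F,\zeta-\eta\rangle>b$ for which \eqref{e:max} holds. Since $\Theta_*$ is compact, there are finitely many such potentials $F^1,\dots,F^r$ and a neighbourhood $\mc O$ of $\zeta$ such that
\[
\max_i\,\langle F^i,\zeta'-\eta\rangle>b\qquad\text{for all }\zeta'\in\mc O,\ \eta\in\Theta_*.
\]
By Lemma~\ref{l:last}, the event $\zeta_t\in\mc O$ implies $(F^i)^*_K>(b-\eps)t-A$ for some $i$. By \eqref{e:max},
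\[
\limsup_{t\to+\infty}\frac1t\log\bbP_\gamma(\zeta_t\in\mc O)\le-(b-\eps).
\]
A finite covering gives \eqref{e:up} for compact sets, and Lemma~\ref{l:tight} extends it to closed sets \cite[Lemma 1.2.18]{DZ}.
\end{proof}

\section{Laws of large numbers}\label{s:lln}

Let $\cy=(\kappa,D)$ be a cycle and $x\in C$. Under $\bbP^\cy_x$ the trajectory is a concatenation of \emph{pieces} $\omega_1,\omega_2,\dots$. Given the past, each piece has the law of $(w_1,\dots,w_\kappa)$ under $D\cdot\bbP_y$, where $y\in C$ is the current state. The density of the law of the first $n$ pieces with respect to $\bbP_x$ is $\prod_{i\le n}D(\omega_i)$. Let $\zeta(\omega)$ be the sum of $\zeta(w)$ over the steps of a piece $\omega$.

\begin{prop}\label{p:lln}
The law of $(\omega_i)_{i\ge2}$ under $\bbP^\cy_x$ does not depend on $x\in C$, and a.s.
\[
\frac1n\sum_{i=2}^n\zeta(\omega_i)\to\zeta(Q_\cy),\qquad\frac1n\sum_{i=2}^n\log D(\omega_i)\to h_\cy .
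\]
\end{prop}

\begin{proof}
By \eqref{e:cycle}, given $\omega_1,\dots,\omega_{i-1}$, the end point of $\omega_i$ has law $\pi$. The later pieces depend on the past only through this point. So $(\omega_{i+1},\omega_{i+2},\dots)$ has law $\bbP^\cy_\pi$ and is independent of $(\omega_1,\dots,\omega_{i-1})$. In particular $(\omega_{2i})_{i\ge1}$ and $(\omega_{2i+1})_{i\ge1}$ are i.i.d.\ sequences. The number of steps and the duration of a piece are bounded, and $D\log D$ is bounded. The claim follows from the strong law of large numbers, applied to $\log D$ and to a countable dense family of potentials.
\end{proof}

The first piece is harmless, since each $\langle F,\zeta(\omega_1)\rangle$ is bounded and $\log D(\omega_1)$ is bounded above, uniformly in $x$.

\section{Lower bound}\label{s:low}

\begin{proof}[Proof of \eqref{e:low} for an arbitrary initial law $\gamma$]
Let $\mc O$ be open, $\zeta\in\mc O$ and $\eps>0$. Let $\eta\in\Theta_*$ be such that $\J(\zeta-\eta)<+\infty$. We construct probabilities $\tilde\bbP_t=\mathsf D_t\cdot\bbP_\gamma$ such that
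\begin{equation}\label{e:tilt}
\tilde\bbP_t\big(\zeta_t\in\mc O,\ \log\mathsf D_t\le t\ell\big)\to1,\qquad\ell:=\J(\zeta-\eta)+3\eps .
\end{equation}
This gives $\bbP_\gamma(\zeta_t\in\mc O)\ge\frac12e^{-t\ell}$ for large $t$. Optimising over $\eps$, $\eta$ and $\zeta$ then proves \eqref{e:low}.

By Proposition~\ref{p:dual} there are cycles $\cy_1,\dots,\cy_r$ and weights $\alpha_i>0$ (possibly with $r=0$) such that
\[
\zeta':=\sum_i\alpha_i\,\zeta(Q_{\cy_i})
\]
is as close as we wish to $\zeta-\eta$, while $\sum_i\alpha_ih_{\cy_i}\le\J(\zeta-\eta)+\eps$. Let $b:=\sum_i\alpha_iQ_{\cy_i}(\tau)$ be the mass of the first component of $\zeta'$.

By (A2), an event of the form $\{X_k\in C,\ S_k\le R\}$ has positive $\bbP_\gamma$-probability. Under $\tilde\bbP_t$ we first condition on this event. Then we run $\lfloor\alpha_1t\rfloor$ pieces of $\cy_1$, followed by $\lfloor\alpha_2t\rfloor$ pieces of $\cy_2$, and so on. By Proposition~\ref{p:lln}, this stage lasts $bt+o(t)$, the sum of $\zeta(w)$ over its steps is $t\zeta'+o(t)$, and its contribution to $\log\mathsf D_t$ is at most $t\sum_i\alpha_ih_{\cy_i}+o(t)$. Here $o(t)$ is meant in probability. The continuation depends on $\eta$.

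\smallskip\noindent\emph{Case $\eta=0$.} Here $b$ is close to $1$. After rescaling the weights we may assume that $b=1$ and $\zeta'\in\mc O$. Order the cycles so that $Q_{\cy_r}(\tau)>0$. Run $\lfloor\delta t\rfloor$ more pieces of $\cy_r$, where $\delta>0$ and $\delta h_{\cy_r}\le\eps$, and then return to the original dynamics. Time $t$ falls in the piece number $\alpha_rt+o(t)$ of the last group. Hence $\zeta_t\to\zeta'$ in probability, and \eqref{e:tilt} follows.

\smallskip\noindent\emph{Case $\eta=(a\vartheta,0)$ with $a>0$.} Here $b$ is close to $1-a$. We may assume that $b<1$ and that $\zeta'':=\zeta'+((1-b)\vartheta,0)$ lies in $\mc O$. Choose a neighbourhood of $\zeta''$ inside $\mc O$ which involves only $g_1,\dots,g_{j}$. Let $K$ be a petite set such that these functions vanish on the steps starting outside $K$. Let $U$ be a small open neighbourhood of $\vartheta$. Since $\vartheta\in\Theta$, the event
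\[
G:=\{X_k\notin K\text{ for all }k\ge R',\ \ \mu_s\in U\text{ for all }s\ge R'\}
\]
has positive $\bbP_\nu$-probability for $R'$ large. After the last piece, continue with the density $B\cdot(\un G\circ\theta_{n_0})/\bbP_\nu(G)$. It is bounded, and it has mean one by \eqref{e:B}. This final stage adds $O(1)$ to each of $tQ_t(g_1),\dots,tQ_t(g_j)$. Apart from a bounded time, it fills the remaining $(1-b)t+o(t)$ with an empirical measure in $U$. If $U$ is small enough, \eqref{e:tilt} follows.
\end{proof}

Since $\I$ is lower semicontinuous, the lower bound and Lemma~\ref{l:tight} imply that its sublevel sets are compact \cite[Lemma 1.2.18]{DZ}. The proof of Theorem~\ref{t:main} is complete.

\section{Computation of the rate functional}\label{s:comp}

\subsection{Proof of Theorem~\ref{t:compact}}
Assumption (A2) holds with $\varphi=\lambda$. Assumption (A1) holds because, for small $\delta$, each wait exceeds $\delta$ with conditional probability at least $1/2$. By \eqref{e:doeb}, $\bbP_x(S_n>R)\to0$ as $R\to+\infty$, uniformly in $x$, and $\bbP_x(X_k\in\cdot\,,S_{k-1}>R)\le A\,\bbP_x(S_n>R)\,\lambda$ for $k\le n$. So for large $R$
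\begin{equation}\label{e:minor}
\sum_{k=1}^n\bbP_x(X_k\in\cdot\,,\,S_{k-1}\le R)\ge\frac\lambda{2A}\qquad\text{for all }x\in E.
\end{equation}
It follows that $E$ is petite. Hence $\Theta=\emptyset$ and $\I=\J$, and (A3) holds because $Z$ is constant during a step. Take $(g_j)$ dense in $C(E\times E\times[0,+\infty])$. Then $Q\mapsto(Q(g_j))_j$ identifies the finite positive measures on this space with a closed subset of $\R^\N$.

Let $u$ be a supersolution for $F=(V,g)$. Summing $u(x)\ge\E_x[e^{F_k}u(X_k)]$ over $k\le n$ at a point where $u(x)<+\infty$, and using \eqref{e:minor}, we get
\begin{equation}\label{e:int}
\int\lambda(dy)\,u(y)\int\psi_y(d\tau)\,e^{\tau V(y,\tau)}<+\infty .
\end{equation}
Since $p(x,\cdot)\le A\lambda$, the function $\Pi_Fu$ is a bounded supersolution. So every initial law is regular, and it remains to compute $\J$.

Since $\inf u>0$ and $V$ is continuous, \eqref{e:int} implies $V(y,+\infty)\le\xi(y)$ for all $y$. Suppose that $(\mu,Q)$ satisfies the two constraints of the theorem and that $\Ent(Q)<+\infty$. Then $Q\in\mc Q$, and Proposition~\ref{p:equiv} gives
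\[
\mu(V)+Q(g)=\langle F,\zeta(Q)\rangle+\int V(y,+\infty)\,\mu(dy,\{+\infty\})\le\Ent(Q)+\int\xi(y)\,\mu(dy,\{+\infty\}).
\]
By \eqref{e:dual}, $\J$ is at most the functional of the theorem.

Conversely, let $Q_n\in\mc Q$ satisfy $\zeta(Q_n)=(\mu_n,Q_n)\to(\mu,Q)$ and $\Ent(Q_n)\to\J(\mu,Q)<+\infty$. The two constraints pass to the limit, and the masses $Q_n(1)$ are bounded. For a Borel set $U\subset E$ and $s>0$, \eqref{e:ent} gives
\[
s\,Q_n^+(U)\le\Ent(Q_n)+e^sA\,\lambda(U)\,Q_n(1).
\]
So the measures $Q_n^-=Q_n^+$ are uniformly absolutely continuous with respect to $\lambda$. By Lusin's theorem, they converge to $Q^-$ on all bounded measurable functions.

Let $g$ be continuous, and let $\omega\in C(E)$ be nonnegative with $\int\lambda(dy)\psi_y(e^{\tau\omega(y)})<+\infty$. Let $\chi_R(\tau):=\min\{(\tau-R)^+,1\}$. Apply \eqref{e:ent} to the truncations of $g+\tau\omega(y)\chi_R(\tau)$. We obtain
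\begin{multline*}
\Ent(Q_n)\ge Q_n(g)-Q_n^-\Pi(e^g-1)+\mu_n(\omega\chi_R)\\
-Ae^{\|g\|}Q_n(1)\int\lambda(dy)\,\psi_y\big(e^{\tau\omega(y)}\un{\{\tau>R\}}\big).
\end{multline*}
Let $n\to+\infty$, then $R\to+\infty$, and take the supremum over $g$. This gives
\[
\J(\mu,Q)\ge\Ent(Q)+\int\omega(y)\,\mu(dy,\{+\infty\}).
\]
Finally, $\xi$ is lower semicontinuous, so it is the increasing limit of continuous functions $\omega_k\ge0$. By a finite covering of $E$, each $\omega=(\omega_k-1/k)^+$ has the required integrability. Monotone convergence concludes the proof. \qed

\subsection{Proof of Theorem~\ref{t:diff}}
Fix a complete Riemannian metric on $M$. Let $S_0:=0$, and let $S_{k+1}$ be the smaller of $S_k+1$ and the first time after $S_k$ at which $Z$ is at distance $1$ from $Z_{S_k}$. The states are $X_k:=Z_{S_k}\in E:=M$, and the steps are the corresponding pieces of path. We take $\mc Z=\overline M$ and $g_j=0$, so that a potential is a function $V\in C(\overline M)$.

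\smallskip\noindent\emph{Step 1: the assumptions.} Assumption (A1) follows from the continuity of paths. If $U$ is a smooth ball of diameter less than $1$ and $x\in U$, then $\bbP_x(X_1\in dy)\ge p^U_1(x,y)\,dy$. Here the Dirichlet heat kernel $p^U_1$ is continuous and positive on $U\times U$. Hence (A2) holds, and $\varphi$ charges all open sets. Moreover every point has a petite neighbourhood, so compact sets are petite.

Given $\eps>0$, choose a compact $K_0$ such that every component of $M\setminus K_0$ has diameter at most $\eps$ in $\overline M$. Let $K$ be the closed $1$-neighbourhood of $K_0$. During $[1,T_K[$ the path avoids $K_0$, so it stays in one component. This gives (A3).

The process escapes exactly when $Z_t$ converges to an end $Z_\infty$, and then $\mu_\infty=\delta_{Z_\infty}$. For a Borel set $U\subset\partial M$, the function $x\mapsto\bbP_x(\text{escape},\,Z_\infty\in U)$ is $L$-harmonic, so it vanishes everywhere or nowhere. Thus $\Theta=\{\delta_e:e\in\partial_{\rm tr}M\}$, and (R2) holds for every starting point.

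\smallskip\noindent\emph{Step 2: smooth supersolutions.} Let $V\in C(\overline M)$ be smooth on $M$. We claim that $V$ is subcritical if and only if
\begin{equation}\label{e:super}
Lu+Vu\le0\quad\text{for some smooth }u>0\text{ on }M.
\end{equation}
By It\^o's formula, such a $u$ is a supersolution in the sense of section~\ref{s:I}.

For the converse we use the classical exhaustion argument \cite[Chapter 4]{Pi}. Consider the principal Dirichlet eigenvalues of $L+V$ on smooth relatively compact domains increasing to $M$. If they are all nonpositive, Harnack's inequality gives a limit of the normalised eigenfunctions, which satisfies \eqref{e:super}. Otherwise some domain $\Omega$ has an eigenvalue $\lambda>0$. Then
\[
\E_x\big[e^{\int_0^tV(Z_s)ds};\,Z_s\in\Omega\text{ for all }s\le t\big]\ge c_x\,e^{\lambda t},\qquad x\in\Omega,
\]
with $c_x>0$. On this event $X_{N_t+1}$ lies in a fixed compact set, and $|S_{N_t+1}-t|\le1$. For a supersolution $u$, optional stopping at $N_t+1$ and \eqref{e:u} give $u(x)\ge c_x'e^{\lambda t}$ for all $t$, with $c_x'>0$. So $u=+\infty$ on $\Omega$, which contradicts \eqref{e:u}. The claim is proved.

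Every $V\in C(\overline M)$ is a uniform limit from below of functions in $C(\overline M)$ which are smooth on $M$, and subcriticality is preserved when $V$ decreases. Therefore
\[
\J(\mu)=\sup\{\mu(V):\ V\in C(\overline M)\text{ satisfies \eqref{e:super}}\}.
\]
In particular (R1) holds for every starting point. In view of \eqref{e:I}, it remains to prove that
\begin{equation}\label{e:add}
\J(\mu)=\I_{DV}(\mu)+\int_{\partial M}\xi\,d\mu,\qquad\mu\in\mc M_+(\overline M).
\end{equation}
If $V$ satisfies \eqref{e:super}, then $\int_MV\,d\mu\le\I_{DV}(\mu)$, and $V\le\xi$ on $\partial M$ by continuity. This gives the inequality $\le$ in \eqref{e:add}.

\smallskip\noindent\emph{Step 3: gluing.} Let $u_0>0$ be smooth, with $V_*:=-Lu_0/u_0$ bounded below. Let $\omega$ be locally constant on $\partial M$, with $\omega<\xi$. The function $\xi$ is lower semicontinuous, so it is an increasing limit of such functions. It is thus enough to show that
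\begin{equation}\label{e:glue}
\J(\mu)\ge\int_MV_*\,d\mu+\int_{\partial M}\omega\,d\mu .
\end{equation}
Choose $A$ with $-A\le\min\omega$ and $-A\le V_*-1$. Let
\[
V_0:=\chi\,(V_*-\eps)-(1-\chi)A,
\]
where $0<\eps<1$ and $\chi\in C_c^\infty(M;[0,1])$. Then $V_0\le V_*-\eps$, and $\int_MV_0\,d\mu\to\int_MV_*\,d\mu$ as $\chi\uparrow1$ and $\eps\downarrow0$.

By the compactness of $\partial M$ there is a compact $K_0\supset\operatorname{supp}\chi$ with two properties. First, $\omega$ extends to a locally constant function on $\overline M\setminus K_0$ with the same values. Second, there is a smooth $u_*>0$ on $M\setminus K_0$ with $Lu_*+\omega u_*\le0$. Let $K$ be a smoothly bounded compact neighbourhood of $K_0$, and let $\Omega\supset K$ be open and relatively compact.

Choose smooth functions $\chi_n:M\to[0,1]$ which vanish on $\overline\Omega$, equal $1$ outside a compact set, and decrease to $0$. Put $V_n:=V_0+\chi_n(\omega+A)$. Then $V_n\in C(\overline M)$, $V_n=\omega$ on $\partial M$, $V_n=V_0$ on $\overline\Omega$, and $V_0\le V_n\le\omega$ outside $K_0$. With $\sigma$ the hitting time of $K$, define
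\[
v_n(x):=\E_x\big[e^{\int_0^\sigma V_n(Z_s)ds}\,u_0(Z_\sigma);\,\sigma<+\infty\big],\qquad x\in M\setminus K.
\]
The same expectation with $\omega$ in place of $V_n$ is at most a constant times $u_*(x)$. So $v_n$ is a locally bounded increasing limit of solutions of Dirichlet problems. It is smooth and positive, it solves $Lv_n+V_nv_n=0$, and it has boundary values $u_0$ on $\partial K$. By dominated convergence,
\[
v_n(x)\downarrow\E_x\big[e^{\int_0^\sigma V_0(Z_s)ds}\,u_0(Z_\sigma);\,\sigma<+\infty\big]<u_0(x).
\]
The strict inequality holds because $V_0\le V_*-\eps$ and $u_0(Z_t)\exp\int_0^tV_*(Z_s)\,ds$ is a supermartingale. Since $\partial\Omega$ is compact, there are $n$ and $\delta\in\,]0,1[$ such that $v:=(1+\delta)v_n$ satisfies
\[
v=(1+\delta)u_0\ \text{ on }\partial K,\qquad v<(1-\delta)u_0\ \text{ on }\partial\Omega .
\]
Let $\beta$ be smooth and concave, with $\beta(r)=\min(r,1)$ for $|r-1|\ge\delta/2$. The function $m(a,b):=a\beta(b/a)$ is concave, nondecreasing and homogeneous of degree one on $]0,+\infty[^2$. On $\Omega\setminus K$ we thus have
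\[
L\,m(u_0,v)\le\partial_am\,Lu_0+\partial_bm\,Lv\le-V_0\,m(u_0,v).
\]
Let $u$ equal $u_0$ on $K$, $m(u_0,v)$ on $\Omega\setminus K$, and $v$ outside $\Omega$. Then $u$ is smooth and positive, and $Lu+V_nu\le0$ on $M$. Hence
\[
\J(\mu)\ge\mu(V_n)\ge\int_MV_0\,d\mu+\int_{\partial M}\omega\,d\mu,
\]
and \eqref{e:glue} follows. \qed

\section{Contraction principles}\label{s:contr}

Formula \eqref{e:Idiff} tells when the classical principle holds from a given starting point; compare \cite{Wu}.

\begin{coro}
The empirical measure of a diffusion satisfies a large deviations principle with a good rate in $\mc P(M)$, endowed with the narrow topology, if and only if $\partial_{\rm tr}M=\emptyset$ and $\xi\equiv+\infty$. The rate is then $\I_{DV}$.
\end{coro}

\begin{proof}
Under these conditions $\I=+\infty$ outside $\mc P(M)$, so the principle restricts to $\mc P(M)$ \cite[Lemma 4.1.5]{DZ}. Conversely, a principle with a good rate in $\mc P(M)$ can be pushed forward to $\mc P(\overline M)$. By uniqueness of the rate, $\I(\delta_e)=+\infty$ for every end $e$. But $\I(\delta_e)$ equals $0$ if $e\in\partial_{\rm tr}M$, and $\xi(e)$ otherwise.
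\end{proof}

We turn to Theorem~\ref{t:sharp}. If $f$ has a limit at every end, it extends continuously to $\overline M$. Then (ii) follows from Theorem~\ref{t:diff} and the contraction principle.

Suppose now that $f$ has no limit at some end $e$. After an affine change we may assume that $\liminf_ef<-1$ and $\limsup_ef>1$. Fix $x\in M$ and let
\[
\Phi(t):=\E_x\exp\int_0^tf(Z_s)\,ds .
\]
By Varadhan's lemma, it suffices to construct a reversible diffusion for which $t^{-1}\log\Phi(t)$ has no limit.

A reversible generator is determined by a pair $(\mc E,m)$, where $m$ is a smooth positive measure and $\mc E(\phi)=-\int\phi\,L\phi\,dm$ is a smooth elliptic quadratic form in $d\phi$. Call the pair \emph{admissible} if it has the following three properties.
\begin{itemize}
\item $m(M)<+\infty$.
\item There are $\phi_n\in C_c^\infty(M;[0,1])$, eventually equal to $1$ on each compact set, with $\mc E(\phi_n)\to0$.
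\item $\int f\phi^2\,dm\le\mc E(\phi)$ for all $\phi\in C_c^\infty(M)$.
\end{itemize}
The second property implies recurrence, hence nonexplosion \cite[Theorem 1.6.3]{FOT}. The first two are unaffected by changes on a compact set.

\begin{lemma}\label{l:adm}
Admissible pairs exist, and $\sup_t\Phi(t)<+\infty$ for each of them.
\end{lemma}

\begin{proof}
Take a complete metric and a smooth weight $\varrho>0$ of finite integral. The form $\mc E(\phi):=\int|\nabla\phi|^2\varrho\,d\mathrm{vol}$ has the second property. Let $m_1\ne0$ be a smooth nonnegative measure with compact support in $\{f<-1\}$. For each compact $K$, the Poincar\'e inequality gives
\[
\int_K\phi^2\,d\mathrm{vol}\le C_K\Big(\mc E(\phi)+\int\phi^2\,dm_1\Big).
\]
Using a partition of unity, we find a finite smooth positive measure $m_2$ with $\|f\|\int\phi^2dm_2\le\mc E(\phi)+\int\phi^2dm_1$. The pair $(\mc E,m_1+m_2)$ is admissible.

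For an admissible pair, the Feynman--Kac semigroup of $L+f$ is a contraction of $L^2(m)$. Let $p_t$ be the heat kernel. The Markov property at time $1$ and the Cauchy--Schwarz inequality give $\Phi(t)\le e^{\|f\|}\sqrt{p_2(x,x)\,m(M)}$ for $t\ge1$.
\end{proof}

The next lemma adds a potential well far away. Its bottom lies in $\{f<-1\}$, and the particle slides into it very slowly through $\{f>1\}$.

\begin{lemma}\label{l:well}
Let $(\mc E,m)$ be admissible, let $K\ni x$ be compact, and let $s_0>0$. There are $s\ge s_0$ and an admissible pair, equal to $(\mc E,m)$ near $K$, for which $\Phi(s)\ge e^{s/2}$.
\end{lemma}

\begin{proof}
Let $d:=\dim M$. Choose a chart $y\in\{|y|<3\}\subset\R^d$ inside $U_e(K)$ such that $f(0)<-1$, and $f(y_0)>1$ for some $y_0$ with $|y_0|=1$. For $d\ge2$ this is possible because the diffeomorphisms of the connected manifold $U_e(K)$ act transitively on pairs of distinct points. For $d=1$ it is elementary, and we take $y_0$ between $x$ and the centre of the chart.

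Increasing $\mc E$ on a compact subset of the chart preserves admissibility. So we may assume that on $\{|y|\le2\}$ the form is $\alpha\int|\nabla\phi|^2dy$, with $\alpha$ constant. Choose $r\in\,]0,1[$ such that $f\le-1$ on $\{|y|\le r\}$, and put $\beta:=r^2/(2\|f\|)$. Let $\chi$ be smooth, radial and nonincreasing in $|y|$, with $\{\chi>0\}=\{|y|<1\}$. Define
\[
c_N:=\chi\,e^{N(1-|y|^2)},\qquad\mc E_N(\phi):=\mc E(\phi)+\int|\nabla\phi|^2c_N\,dy,\qquad m_N:=m+\beta N^2c_N\,dy .
\]
Expand $\int|\nabla\phi-N\phi\,y|^2c_N\,dy\ge0$, integrate by parts, and use $y\cdot\nabla c_N\le-2N|y|^2c_N$. This gives
\[
\int|\nabla\phi|^2c_N\,dy\ge\int(N^2|y|^2-Nd)\,\phi^2c_N\,dy .
\]
For large $N$ we have $\beta f(y)\le|y|^2-d/N$ on the unit ball, as one checks separately for $|y|\le r$ and $|y|>r$. So $(\mc E_N,m_N)$ is admissible for large $N$.

Choose $\delta\in\,]0,1/6[$ such that $f>1$ on
\[
O:=\big\{\,\big||y|-1\big|<3\delta,\ \ \big|y/|y|-y_0\big|<3\delta\,\big\}.
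\]
We follow the new diffusion in three stages.

First, with a probability $p_1>0$ independent of $N$, it avoids $\{|y|\le1\}$ up to time $1$, and at time $1$ it satisfies $1<|y|<1+\delta$ and $|y/|y|-y_0|<\delta$.

Second, in $O$ it is a time change of the diffusion generated by $\Delta+\nabla\log(\alpha+c_N)\cdot\nabla$. The drift of the latter is radial and points inwards. Its radial part $\mathsf r_t$ therefore satisfies
\[
\mathsf r_t\le\mathsf r_0+\sqrt2\,\mathsf b_t+2(d-1)t
\]
while in $O$, where $\mathsf b$ is a Brownian motion. Its angular part is an independent spherical Brownian motion, run at the clock $\int_0^t\mathsf r_s^{-2}ds\le4t$. Require that $\sqrt2\,\mathsf b_t+2(d-1)t$ hits $-2\delta$ before $\delta$ and before time $1$. Require also that the spherical motion moves by less than $\delta$ up to time $4$. These events have a joint probability $p_2>0$ independent of $N$. On them the diffusion reaches
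\[
\Gamma:=\{|y|=1-\delta,\ |y/|y|-y_0|\le2\delta\}
\]
without leaving $O$.

Third, on $\{|y|\le1-\delta/2\}$ the generator is
\[
\Big(\frac{dm}{dy}+\beta N^2c_N\Big)^{-1}\operatorname{div}\big((\alpha+c_N)\nabla\,\cdot\,\big),
\]
and all its coefficients are $O(1/N)$. By Dynkin's formula, for fixed $s$ and large $N$, the diffusion started anywhere in $\Gamma$ stays in $O$ up to time $s$ with probability at least $1/2$.

Altogether $Z_t\in O$ for all $t\in[1,s]$ with probability at least $p_1p_2/2$. Hence $\Phi(s)\ge\frac12p_1p_2\,e^{s-1-\|f\|}$. Choose first $s$ and then $N$ large.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:sharp}]
We construct admissible pairs inductively, starting from any one of them, and we write $\Phi_n$ for the function $\Phi$ of the $n$-th pair. Put $s_0:=0$. Given the $n$-th pair, Lemma~\ref{l:adm} provides $t_n\ge\max(n,s_{n-1})$ with $\Phi_n(t_n)\le e^{t_n/4}$. Choose a relatively compact open set $\Omega_n\ni x$ which the $n$-th diffusion leaves before time $t_n$ with probability at most $e^{-(\|f\|+1)t_n}$. We take these sets increasing to $M$. Lemma~\ref{l:well}, with $K=\overline\Omega_n$, then gives the next pair and a time $s_n\ge t_n$ with $\Phi_{n+1}(s_n)\ge e^{s_n/2}$.

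The coefficients are eventually constant on each $\Omega_n$, so they converge to those of a smooth reversible elliptic operator. The associated process coincides with the $n$-th diffusion until it leaves $\Omega_n$. Started from $x$, it thus explodes before time $t_n$ with probability at most $e^{-t_n}$. So it does not explode from $x$, nor from any other point, by the maximum principle. Moreover $|\Phi(t)-\Phi_n(t)|\le1$ for $t\le t_n$. Hence
\[
\liminf_{t\to+\infty}\frac1t\log\Phi(t)\le\frac14<\frac12\le\limsup_{t\to+\infty}\frac1t\log\Phi(t).\qedhere
\]
\end{proof}

\end{document}
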